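\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\tens{\otimes}
\def\Hom{{\rm Hom}}
\def\ad{\mathcal{E}nd_0}
\def\cH{\mathcal{H}}
\def\wH{\widetilde{\mathcal{H}}}
\def\wh{\widetilde{h}}
\def\wV{\widetilde{V}}
\def\cT{\mathcal{T}}
\def\cN{\mathcal{N}}

\begin{document}

\title[Frobenius inverse image of the semi-stable boundary]{The Frobenius inverse image of the semi-stable boundary for ordinary curves and in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\geq 3$ and a smooth projective curve $X$ over $k$ of genus $g\geq 2$, with Jacobian $J_X$. Write $S_X$ for the moduli space of semi-stable rank 2 bundles with trivial determinant, and $K_X\subset S_X$ for the Kummer variety, which is the strictly semi-stable locus. Pull-back by the relative Frobenius $F:X\to X_1$ gives an isogeny $V_J:J_{X_1}\to J_X$ and a rational map $V_S:S_{X_1}\dashrightarrow S_X$. We study the \emph{reduced} subscheme $\bar H\subset S_{X_1}$ which is the closure of the set of stable bundles $E$ such that $F^*E$ is not stable.

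When $g=2$, the space $S_X$ is $\P^3$ and $K_X$ is a quartic. For $p=3$, Laszlo and Pauly \cite[Section 6]{LP2} showed that $\bar H$ is again a Kummer quartic, whatever the curve. Ducrohet treated general curves by computation for $p\leq 7$ in \cite{Du1}. The main theorem of \cite{Du2} states that, for all $p\geq 3$ and a \emph{general} genus 2 curve, $\bar H$ is an integral normal surface of degree $2(p-1)$ and $V_S^{-1}(K_X)=K_{X_1}+2\bar H$. Its proof rests on the smoothness of Raynaud's divisor $\Theta_B$, which Tong \cite{To} obtained by degeneration, so it gives no way to tell whether a given curve is covered. In higher genus, \cite{Du2} introduces a projective scheme $\wH$ lying over $\bar H$ and exhibits finitely many smooth points on it when $p>2g$. The underlying Quot-schemes, and in particular their components containing a dormant oper, were later studied by Joshi and Pauly \cite{JP}.

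We also work with $\wH$, but we do not use the smoothness of $\Theta_B$. At a singular point of $\wH$, the obstruction produces a quadratic differential on $X$, and this differential is also the variation of a Schwarzian derivative along a tangent vector. Over a complete curve of singular points, the Zariski tangent spaces therefore contain a very negative line bundle. We play this against Riemann--Roch and obtain our main result.

\begin{theorem}\label{main}
Let $X$ be any genus 2 curve over $k$.
\begin{enumerate}
\item The reduced scheme $\bar H$ is a surface of degree $2(p-1)$, and scheme-theoretically
$$V_S^{-1}(K_X)=K_{X_1}+2\bar H.$$
\item If $X$ is ordinary, then $\bar H$ is integral and normal.
\item The curves for which $\bar H$ is not integral and normal lie in a closed subset of codimension at least 2 of the moduli space $M_2$. In particular, the conclusion of (2) also holds for a general non-ordinary curve.
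\end{enumerate}
\end{theorem}

We have not been able to decide whether the exceptional set in (3) is always empty. For a general curve we determine the singularities completely, which accounts for the singular points observed experimentally in \cite[Section 1]{Du2}.

\begin{theorem}\label{nodes}
For a general genus 2 curve, $\bar H$ has exactly $\frac43(p-1)(p^2-2p+3)$ singular points, all of them ordinary double points. They are the $\frac23(p^3-p)$ base points of $V_S$ and the $\frac23(p-1)(p-2)(p-3)$ stable bundles $E$ with $F^*E\cong\tau\oplus\tau$ for some $\tau\in J_X[2]$.
\end{theorem}

Thus exactly $(p-1)(p-2)(p-3)/24$ stable bundles in $S_{X_1}$ are trivialized by Frobenius. The number of base points was already known \cite{Mo,LaP,Os}. Finally, in higher genus integrality persists and normality does not.

\begin{theorem}\label{higher}
For a general curve of genus $g\geq 3$ and every $p\geq 3$, the scheme $\bar H$ is integral of dimension $2g-2$ and $\wH\to\bar H$ is a resolution of singularities. The variety $\bar H$ is not normal.
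\end{theorem}

We write $\omega=\omega_X$, and use the same letter for its pull-back to $X\times T$. Both projections $X\times T\to T$ and $X_1\times T\to T$ are denoted by $\pi$. The canonical connection on a Frobenius pull-back is $\nabla$. We freely use Cartier descent \cite[Theorem 5.1]{Ka}: $F^*$ identifies bundles on $X_1$ with bundles on $X$ carrying a connection of zero $p$-curvature.

\section{Preliminaries}

\subsection{Moduli spaces}\label{moduli}
Let $\O(1)$ be the ample determinant line bundle on $S_{X_1}$. For a family $E$ with trivial determinant over a smooth projective curve $T$, the degree of $\O(1)$ on $T$ is $c_2(E)$. Note that $c_2(F^*E)=p\,c_2(E)$.

Suppose that $g=2$. Then $\O(1)$ is the hyperplane bundle of $\P^3$, and $V_S$ is given by forms of degree $p$ \cite{LP1,LP2}. The hyperelliptic involution $\imath$ acts trivially on $S_X$ and by $-1$ on $J_X$.

Let $L\in J_X$ with $L^2\not\cong\O_X$. By the slice theorem \cite{BR}, \'etale locally over the point $[L\oplus L^{-1}]$ of $S_X$, the stack of semi-stable bundles is the quotient by $\mathbb{G}_m$ of
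$$H^1(\O_X)\oplus H^1(L^{-2})\oplus H^1(L^2).$$
Let $\alpha,\beta$ be coordinates on the last two summands, which are lines. Their zero loci are the loci over which $L$, respectively $L^{-1}$, extends to a subbundle, and $K_X$ has equation $\alpha\beta=0$. In particular, let $E$ be the non-split extension of $L^{-1}$ by $L$. Then $H^1(\ad E)\cong T_{[E]}S_X$. The first order deformations of $E$ to which $L$ extends form a hyperplane, and they are determined by the induced deformation of $L$.

\subsection{The divisor $\Theta_B$}
Let $B=F_*\O_X/\O_{X_1}$ be the sheaf of locally exact forms, that is, the kernel of the Cartier operator $c:F_*\omega\to\omega_{X_1}$. By Raynaud \cite[Section 4]{Ra}, the $N\in J_{X_1}$ with $H^0(B\tens N)\neq0$ form the support of an ample symmetric divisor $\Theta_B$. The curve is ordinary if and only if $H^0(B)=0$, or equivalently $V_J$ is \'etale. For Theorem \ref{nodes} only, we need a result of Tong \cite{To} (see \cite[Theorem 2.5]{Du2}): if $X$ is general and $N$ has order $p$, then $h^0(B\tens N)=1$.

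\subsection{Exact forms near a node}
On a stable curve of genus $g$ with $r$ nodes, the sections of the square of the dualizing sheaf which vanish at all the nodes form a space of dimension $3g-3-r$. We combine this standard fact with the next lemma, which is in the spirit of Mochizuki's study of dormant opers on degenerate curves \cite{Mo}.

\begin{lemma}\label{node}
Let $\mathcal X$ be a stable curve over $k[[t]]$ with smooth generic fibre, and let $q\in H^0(\omega_{\mathcal X/k[[t]]}^2)$. Assume that there is a rational function $f$ with $df\neq0$ such that the rational relative forms $q/df$ and $fq/df$ are exact. Then $q$ vanishes at every node of the special fibre.
\end{lemma}

\begin{proof}
The completed local ring at a node is $k[[t,\zeta,\xi]]/(\zeta\xi-t^n)$. It embeds in $k((\zeta))((t))$, where each non-zero element has a leading monomial (take the lowest power of $t$, then of $\zeta$). Write $q=\gamma\,(d\zeta/\zeta)^2$ and suppose that $\gamma$ is a unit. Its leading monomial is then a constant $\gamma_0\neq0$.

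Write $f=f_0+f_1$, where $f_0$ collects the monomials whose $\zeta$-exponent is divisible by $p$. The $\zeta$-exponent $m$ of the leading monomial of $f_1$ is prime to $p$. Since $df_0=0$, the form
$$\frac{f_1q}{df}=\frac{\gamma f_1}{\zeta\,\partial_\zeta f_1}\,\frac{d\zeta}{\zeta}$$
is exact. Its leading term is $(\gamma_0/m)\,d\zeta/\zeta$, which is absurd.
\end{proof}

\section{Degree 0 line subsheaves of $F^*E$ for $g\geq2$}

In this section the curve $X$ is arbitrary.

\subsection{Definitions}

\begin{definition}
A \emph{triple} $(E,L,s)$ over a $k$-scheme $T$ consists of a rank 2 bundle $E$ on $X_1\times T$ with trivialized determinant, a line bundle $L$ of relative degree 0 on $X\times T$, and a map $s:L\to F^*E$ whose second fundamental form
$$w=s\wedge\nabla s\in H^0(L^{-2}\tens\omega)$$
is non-zero on every fibre. We let $D$ denote the divisor of $w$.
\end{definition}

If $F^*N\cong L$, the transpose of $s$ gives by adjunction a map $E\tens N\to F_*\O_X$. This map is injective exactly when $w\neq0$. Line subsheaves of $F_*\O_X$ have degree at most 0, so $E$ is semi-stable.

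Let $\cH$ be the Quot-scheme of rank 2 and degree 0 subsheaves $E'$ of $F_*\O_X$. The finite group scheme $G=\ker V_J$ acts freely, by tensor product, on the scheme of pairs $(E',N)\in\cH\times J_{X_1}$ with $N^2\cong\det E'$. As in \cite{Du2}, we call the quotient $\wH$. It is projective, and the stack of triples is a $\mu_2$-gerbe over it. In particular, a map from a smooth projective curve to $\wH$ comes from a triple after a finite cover. The construction works in families of curves. The group $J_{X_1}[2]$ acts freely on $\wH$. Setting $\Sigma={\rm Sym}^{2g-2}(X)$, we have morphisms
$$\wh:\wH\to S_{X_1},\qquad \wV:\wH\to J_X,\qquad \Phi:\wH\to\Sigma,$$
which send a triple to $E$, $L$ and $D$ respectively.

\subsection{Tangent vectors and obstructions}\label{obstruction}
Near the generic point of $X$, choose a basis $e_1,e_2$ of $E$ with $e_1\wedge e_2=1$ and a generator of $L$ such that $s=e_1+fe_2$. Then $w=df$. As $1,f,f^2$ are independent over $k(X_1)$, the first map in
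$$0\to\ad E\oplus F_*\O_X\xrightarrow{(a,\lambda)\mapsto as-\lambda s}F_*(F^*E\tens L^{-1})\to C\to0$$
is injective. Its cokernel $C$ has rank $p-3$, and $\chi(C)=2g-2$. The stack of pairs $(E,L)$ is smooth and $s$ is a section of $F^*E\tens L^{-1}$. Hence $\wH$ has tangent space $H^0(C)$ and obstruction space $H^1(C)$, and each of its components has dimension at least $2g-2$.

By duality for $F$, the space $H^1(C)^\vee=\Hom(C,\omega_{X_1})$ consists of the maps $\psi:F^*E\to L\tens\omega$ such that $\psi(s)=0$ and $c(\psi(as))=0$ for all local sections $a$ of $\ad E$. To such a $\psi\neq0$ we attach
$$\phi=s\circ\psi\in H^0(\ad(F^*E)\tens\omega),\qquad q=\psi(\nabla s)\in H^0(\omega^2).$$
The condition on $\psi$ says that the entries of $\phi$ in any local basis of $E$ are locally exact. In the basis above,
\begin{equation}\label{phi}
\phi=\frac{q}{df}\begin{pmatrix}-f&1\\-f^2&f\end{pmatrix}.
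\end{equation}
Thus $q\neq0$, and $q/df$ and $fq/df$ are exact. If $s$ vanishes nowhere, then $\psi\in H^0(L^2\tens\omega)$ and $q=\psi w$ vanishes on $D$.

\subsection{The second fundamental form and the Schwarzian}
Choose a local coordinate $\zeta$ on $X$ and a local generator of $L$, and write $'$ for $\nabla_{\partial/\partial\zeta}$. With $w=s\wedge s'$ and $b=s'\wedge s''$, Cramer's rule and its derivative read
\begin{equation}\label{cramer}
ws''-w's'+bs=0,\qquad ws'''+(b-w'')s'+b's=0.
\end{equation}
Therefore $y=s/\sqrt w$ satisfies $y''=uy$, where
\begin{equation}\label{u}
u=-\frac bw+\frac34\Big(\frac{w'}{w}\Big)^2-\frac{w''}{2w}.
\end{equation}
The function $u$ is regular off $D$ and does not depend on the generator of $L$. It is $-1/2$ times the Schwarzian derivative of $f$. A change of coordinate adds to $u\,d\zeta^2$ a term independent of the triple. So a first order deformation $v$ of a triple, over any base, has a well-defined variation
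$$\sigma(v)=\dot u\,d\zeta^2,$$
which is a section of $\omega^2$ on the complement of $D$.

\begin{lemma}\label{vector}
Consider a triple over a field containing $k$, and let $\psi$ and $q$ be as in Subsection \ref{obstruction}. There is a tangent vector $v$ with $d\Phi(v)=0$ and $\sigma(v)=q$.
\end{lemma}

\begin{proof}
Locally $\phi=\nabla a$ with $a$ in $\ad(F^*E)$. Hence $\nabla+\epsilon\phi$ is locally conjugate to $\nabla$, has zero $p$-curvature, and descends to a deformation of $E$. Keep $L$ and $s$ unchanged. Since $\phi s=0$ and $\phi s'=qs$, the quantities $s'$ and $w$ do not change, while $b$ becomes $b-\epsilon qw$.
\end{proof}

\begin{proposition}\label{dimension}
The scheme $\wH$ has pure dimension $2g-2$, and it is smooth exactly where $H^1(C)=0$. Each component maps onto $\Sigma$, and $\Phi$ is finite if $g=2$. Two triples with the same reduced divisor $D$ and the same $u$ differ by an element of $J_{X_1}[2]$.
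\end{proposition}

\begin{proof}
For $j\geq0$, consider the Quot-scheme of rank 2 and degree $j$ subsheaves of $F_*\O_X$. The Wronskian of a local basis has a divisor $D$ of degree $2g-2-pj$, and $u$ is defined as before. The locus with given $D$ is projective, and the value of $u$ at a point outside $D$ is a regular function on it. So only finitely many $u$ occur for each $D$.

Suppose that two \emph{subbundles}, with generic fibres $U,U_1\subset k(X)$, have the same $D$ and $u$. Let $f,f_1$ be the ratios of their basis vectors. Both are ratios of solutions of $y''=uy$ in a separable extension of $k(X)$. Hence $1,f,f_1,ff_1$ are dependent over the $p$-th powers of this extension, and therefore over $k(X)^p$. This means that $U_1=\varphi U$ for some $\varphi\in k(X)^*$.

At a point $P$, a subbundle has a basis with vanishing orders $0\leq m<n<p$, and $m+n-1={\rm mult}_PD$. Modulo $p$, the orders of the non-zero elements of $U$ form the set $\{m,n\}$. This set is $\{0,1\}$ outside $D$ and $\{0,2\}$ at simple points of $D$, and no non-zero translation of $\mathbb Z/p$ preserves it. So ${\rm div}(\varphi)$ is, modulo $p$, supported on the multiple points of $D$. If it is zero modulo $p$, the two subbundles differ by an element of $G(k)$. This proves the last assertion. It also shows that only finitely many subbundles have a given $D$.

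Consequently, the points of $\cH$ whose saturation has degree $j$ form a set of dimension at most $2g-2-pj+2j$. This is less than $2g-2$ for $j>0$, and $j>0$ does not occur when $g=2$. The remaining assertions follow from Subsection \ref{obstruction}.
\end{proof}

\section{Special loci}

\subsection{Strictly semi-stable triples}\label{boundary}
We recall the description in \cite[Section 4.1]{Du2}. Suppose that $E$ has a line subbundle $M$ of degree 0. Since $w\neq0$, the map $s$ does not factor through $F^*M$. Hence $L\cong F^*M^{-1}$ and $F^*E=s(L)\oplus F^*M$. The subsheaf $E\tens M^{-1}$ of $F_*\O_X$ contains $\O_{X_1}$, so it is the inverse image of a subsheaf $M^{-2}\subset B$. Thus triples with $M\subset E$ correspond to lines in $H^0(B\tens M^2)$. The ample divisor $[2]^{-1}\Theta_B$ is connected, so $\wH^{ss}=\wh^{-1}(K_{X_1})$ is non-empty and connected. Moreover $\wV(\wH^{ss})\neq J_X$.

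\begin{corollary}\label{image}
At a general point of any component of $\wH$, the bundle $E$ is stable, $D$ is reduced, $s$ vanishes nowhere and $L^2\not\cong\O_X$. One has $\bar H=\wh(\wH)$, and $\bar H$ has pure dimension $2g-2$.
\end{corollary}

\begin{proof}
Each component maps onto $\Sigma$, hence onto $J_X$. A zero of $s$ is a multiple point of $D$. This gives the first assertion. At such a general point, $F^*E$ has at most two line subsheaves of degree 0, so $\wh$ is generically finite on each component. Finally, if $E$ is stable, every line subsheaf of $F^*E$ of degree 0 has $w\neq0$, by Cartier descent.
\end{proof}

The following lemma is the only place where ordinariness enters the proof of Theorem \ref{main}.

\begin{lemma}\label{ordinary}
Let $X$ be ordinary of genus 2 and let $(E,L,s)$ be a singular point of $\wH$ lying in $\wH^{ss}$. Then this point is not fixed by $\imath$, and $\dim\ker d\Phi\leq1$ there.
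\end{lemma}

\begin{proof}
Let $M\subset E$ be as above. As $H^0(B)=0$, we have $M^2\not\cong\O_{X_1}$. If $E=M\oplus M^{-1}$, the diagonal entry of \eqref{phi} in an adapted basis is a non-zero element of $H^0(B)$. So $E$ is not split. Then $M$ is its only line subbundle of degree 0, and $\imath^*E\not\cong E$.

By Subsection \ref{moduli}, it suffices to show that a vector $v\in\ker d\Phi$ along which $M$ extends is zero. Along $v$ the divisor $D$ is constant, hence so is $L\cong F^*M^{-1}$. Since $V_J$ is \'etale, $M$ is constant, and therefore $E$ is constant. Thus $v$ is the deformation $s+\epsilon m$ with $m\in\Hom(L,F^*M)=H^0(F^*M^2)$.

For a scalar $\lambda$, the second fundamental form of $s+\lambda m$ is $w+\lambda\nabla m$. If $m\neq0$, then $\nabla m\neq0$ because $H^0(M^2)=0$. As $d\Phi(v)=0$, the form $\nabla m$ is proportional to $w$. So for some $\lambda$ the image of $s+\lambda m$ is horizontal, and it descends to a complement of $M$ in $E$. This is a contradiction.
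\end{proof}

\subsection{The fibres of $\wh$ in genus 2}\label{fibres}
Let $g=2$. Since $\imath^*E\cong E$ for stable $E$, the points of $\bar H$ are of six types (compare \cite[Section 3.1]{Du2}). In the first four, $E$ is stable, and $\tau$ denotes a point of $J_X[2]$.
\begin{itemize}
\item[(a)] $F^*E$ is unstable. Its destabilizing subbundle $\Lambda$ has non-zero second fundamental form, so $\Lambda^2\cong\omega$. The fibre is the curve $\{\Lambda(-P)\mid P\in X\}\cong X$, with $D=2P$.
\item[(b)] $F^*E\cong\tau\oplus\tau$. The fibre is $\P^1$. As $w$ is quadratic in $s$, it is mapped by $\Phi$ onto $|\omega|$ with degree 2.
\item[(c)] $F^*E$ is a non-split extension of $\tau$ by $\tau$. The fibre has one point.
\item[(d)] $F^*E\cong L\oplus L^{-1}$ with $L^2\not\cong\O_X$. The fibre has two points, exchanged by $\imath$.
\item[(e)] The point is $[M\oplus M^{-1}]$ with $F^*M^2\not\cong\O_X$. Here $H^0(B\tens M^{\pm2})$ injects into the line $H^1(M^{\pm2})$. So the fibre has two points, exchanged by $\imath$, and at both $E$ is non-split.
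\item[(f)] The point is $[M\oplus M^{-1}]$ with $F^*M^2\cong\O_X$.
\end{itemize}
There are finitely many points of type (f). The same holds for (a) and (b), because their fibres are curves lying over the diagonal or over $|\omega|$, and $\Phi$ is finite.

In case (c), let $(e_{ij})$ be a cocycle for the extension class in $H^1(\O_X)$. The deformations of the subbundle $\tau$ are spanned by local vectors $(1,\nu_i)$ with $\nu_i=\nu_j/(1+e_{ij}\nu_j)$. To first order $\nu_i$ is a constant $\nu$, and the obstruction at second order is the non-zero class of $(e_{ij})$. So \emph{the fibre has length 2}. The subbundle gets twisted by the cocycle $1+\nu e_{ij}$, so \emph{$\wV$ is not constant on this fibre}.

\begin{lemma}\label{descent}
If $\wH$ is smooth above a point of type (c), (d) or (e), then $\bar H$ is smooth at this point and $\wH/\imath\to\bar H$ is an isomorphism near it.
\end{lemma}

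\begin{proof}
The proper map $\wH/\imath\to S_{X_1}$ has a single point in the fibre. It suffices to show that its source is smooth there and that the map is unramified there. In cases (d) and (e), $\imath$ acts freely and $\ker d\wh=H^0(L^{-2})=0$; for (e) we use Subsection \ref{moduli}.

In case (c), let $A$ be the completed local ring of $\wH$ and $\mathfrak n$ the maximal ideal of $A^\imath$. The action of $\imath$ is non-trivial, because $\wV\circ\imath=-\wV$. The ideal $\mathfrak nA$ has colength 2 if $\imath$ is a reflection, and 3 otherwise. It contains $\mathfrak m_EA$, which has colength 2. So $\imath$ is a reflection, $A^\imath$ is regular, and $\mathfrak nA=\mathfrak m_EA$. Taking invariants gives $\mathfrak n=\mathfrak m_EA^\imath$.
\end{proof}

\section{The genus 2 case: proof of Theorem \ref{main}}

In this section $X$ is any curve of genus 2. Recall that $\Sigma$ is the blowing-up of $J_X$ at the origin, with exceptional curve $|\omega|$.

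\subsection{Complete curves in $\wH$}
Let $(E,L,s)$ be a triple over a smooth projective connected curve $T$. Assume that $T\to\wH$ is not constant and that $s_t$ vanishes nowhere for general $t$. The zero scheme $Z\subset X\times T$ of $s$ is then finite. Put
$$h=c_2(E)\geq0,\qquad x=D\cdot(\{P\}\times T),\qquad z={\rm length}(Z).$$
We have $x>0$, since $\Phi$ is finite and the divisor $P+X$ is ample on $\Sigma$. We write $\Phi^*T_\Sigma=\pi_*\O_D(D)$ for the pull-back to $T$ of the tangent bundle of $\Sigma$.

\begin{lemma}\label{RR}
One has $\deg R\pi_*C=\deg\Phi^*T_\Sigma+4h-2x-z$.
\end{lemma}

\begin{proof}
The Koszul complex of $s$ gives an exact sequence
\begin{equation}\label{koszul}
0\to\ad E\to F_*(L^{-2}\tens I_Z)\to C\to0.
\end{equation}
By Riemann--Roch, $\deg R\pi_*\ad E=-4h$. Since $L^{-2}\cong\omega^{-1}(D)$, we have
$$\deg R\pi_*L^{-2}=\deg\pi_*(\omega^{-1}\tens\O_D(D))=\deg\Phi^*T_\Sigma-2x.\qedhere$$
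\end{proof}

\begin{lemma}\label{zbound}
If $L_t^2\not\cong\O_X$ for general $t$, then $z\leq x+2h$.
\end{lemma}

\begin{proof}
If all $E_t$ are strictly semi-stable, then $z=0$ by Subsection \ref{boundary}. Otherwise $\mathcal J=\pi_*\mathcal Hom(\imath^*E,E)$ is a line bundle. The tautological map $j:\mathcal J\tens\imath^*E\to E$ is non-zero on each fibre, and $\det j$ is a non-zero section of $\mathcal J^{-2}$.

Suppose that $\det j$ vanishes to order $m>0$ at $t$. Being a map of semi-stable bundles of degree 0, $j_t$ has constant rank, equal to 1. Hence, over the subscheme $mt\subset T$, the image of $j$ is a line subbundle of $E$ of degree 0. So $mt$ maps into the quartic $K_{X_1}$. Summing over $t$ gives $-2\deg\mathcal J\leq4h$.

Now consider the section $s\wedge(F^*j)(\imath^*s)$ of $(L\tens\imath^*L\tens\mathcal J)^{-1}$. It is non-zero because $L_t\not\cong L_t^{-1}$ for general $t$. The line bundle is trivial on the fibres of $\pi$, so it comes from a line bundle on $T$, whose degree is $x-\deg\mathcal J\leq x+2h$. The section vanishes on $Z$. Finally $2Z_t\leq D_t$, so the fibres of $Z\to T$ have length at most 1 and $Z$ embeds in $T$. The inequality follows.
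\end{proof}

\subsection{Curves of singular points}

\begin{proposition}\label{key}
Assume moreover that $T$ maps to the singular locus of $\wH$ and that $L_t^2\not\cong\O_X$ for general $t$.
\begin{enumerate}
\item At every point of the image of $T$, one has $\dim\ker d\Phi\geq2$.
\item If $D_t$ is reduced for general $t$, then $D_t\in|\omega|$ for some $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
For general $t$ we have $h^0(L_t^2\tens\omega)=1$, so $h^1(C_t)=1$ and $h^0(C_t)=3$. Hence the sheaf $\cT=\pi_*C$ of first order deformations of the family is a vector bundle of rank 3. Put
$$\cN=\pi_*(L^2\tens\omega)=\pi_*(\omega^2(-D)).$$
This is a line subbundle of $H^0(\omega^2)\tens\O_T$. Its tautological section has divisor $D+\imath D$, so $\deg\cN=-2x$.

By \eqref{koszul}, $R^1\pi_*C$ is a quotient of $R^1\pi_*(L^{-2}\tens I_Z)$, and so is $R^1\pi_*L^{-2}$. All three sheaves have rank 1, so they agree modulo torsion. By duality their common torsion-free quotient is $\cN^{-1}$. Thus $\deg R^1\pi_*C\geq2x$, and Lemma \ref{RR} gives
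$$\deg\cT\geq\deg\Phi^*T_\Sigma+4h-z.$$

Apply Lemma \ref{vector} at the generic point of $T$, and let $\cT_0\subset\cT$ be the line subbundle spanned by the resulting vector. It is killed by $d\Phi$. For a local section $v$ of $\cT_0$, the differential $\sigma(v)$ is regular off $D$. On the generic fibre it is regular and vanishes on $D$. Since $D$ has no vertical component, $\sigma$ is a non-zero regular map $\cT_0\to\cN$. Therefore $\deg\cT_0\leq-2x$. With Lemma \ref{zbound} we get
\begin{equation}\label{ineq}
\deg(\cT/\cT_0)\geq\deg\Phi^*T_\Sigma+x+2h>\deg\Phi^*T_\Sigma.
\end{equation}

(1) If $\dim\ker d\Phi\leq1$ at one point, the same holds at the generic point of $T$. Then $\cT/\cT_0\to\Phi^*T_\Sigma$ is an injection of rank 2 bundles, contradicting \eqref{ineq}.

(2) Suppose that no $D_t$ is canonical. Then $\Phi^*T_\Sigma$ and its dual $\pi_*(\omega|_D)$ are trivial. Let $\mathcal K=\ker(d\Phi:\cT\to\Phi^*T_\Sigma)$. We construct a map $\rho:\mathcal K\to\pi_*(\omega|_D)$ with kernel $\cT_0$. Then $\cT/\cT_0$ is an extension of subsheaves of trivial bundles, so it has degree at most 0, contradicting \eqref{ineq}.

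Let $v$ be a local section of $\mathcal K$. Near a point of $D$, choose the generator of the deformed line bundle so that $w$ does not vary. By \eqref{u}, $\dot u=-\dot b/w$. We claim that $\dot b\in(w,w')$. To see this, apply \eqref{cramer} to the deformed family. If $s$ does not vanish at the point, the first identity gives $b\in(w,w')$. If $s$ vanishes there, then $s'$ does not, and $w''$ is a unit because $\deg D_t=2$. Take a linear form $\ell$ with $\ell(s')=1$. Modulo $w$ we get
$$w'\equiv b\,\ell(s),\qquad b\equiv w''-b'\ell(s).$$
So $b$ is a unit, $\ell(s)\in(w,w')$, and $b-w''\in(w,w')$. In both cases the claim follows by taking the coefficient of $\epsilon$.

Hence the polar part of $\sigma(v)$ lies in the image of multiplication by $dw/w$, from $\omega|_D$ to $\omega^2(D)|_D$. This multiplication is injective because $D$ is flat and generically \'etale over $T$. We obtain the map $\rho$, and $\cT_0\subset\ker\rho$.

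It remains to check that $\ker\rho$ has rank 1, which can be done at a general $t$. At a point of $D_t$, normalize the generator formally so that $w=\zeta$, and write $b=b_0+b_1\zeta+\cdots$. Then \eqref{cramer} gives $b_1=-b_0^2$, so $\dot b_0=0$ implies $\dot b_1=0$. Thus $\sigma$ maps $\ker\rho_t$ into the line $H^0(\omega^2(-D_t))$.

Finally, $\sigma$ is injective on $H^0(C_t)$. Indeed $p\geq5$, since for $p=3$ the sheaf $C_t$ is torsion and has no $H^1$. Locally $C_t$ is the quotient of $F_*\O_X$ by the span of $1,f,f^2$, where we may take $f$ to vanish to order 1 or 2. So $C_t$ is torsion-free. A section represented generically by $\dot f$ has $\sigma=-\frac12(d^3\dot f/df^3)\,df^2$, and this vanishes only if $\dot f$ is in the $k(X_1)$-span of $1,f,f^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Each component of $\wH$ is finite and surjective over $\Sigma$. It therefore contains a complete curve lying over a general very ample curve of $J_X$. On this curve $D_t$ is generically reduced and never canonical. By Proposition \ref{key}(2), the curve is not contained in the singular locus. So the smooth locus of $\wH$ is dense.

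The divisor $V_S^{-1}(K_X)$ has degree $4p$ and support $K_{X_1}\cup\bar H$. A general point $E$ of a component of $\bar H$ has type (d), and $\wH$ is smooth above it. In the completed local ring at $E$, the divisor is defined by the pull-back of $\alpha\beta$ (Subsection \ref{moduli}). The pull-backs of $\alpha$ and $\beta$ cut out the formal neighbourhoods in $\wH$ of the two points over $E$. By Lemma \ref{descent}, each is an equation of $\bar H$. So every component of $\bar H$ has multiplicity 2.

At a general point $M\oplus M^{-1}$ of $K_{X_1}$, the pull-backs of $\alpha,\beta$ are divisible by the corresponding coordinates $\alpha_1,\beta_1$. The quotients are units, since $H^1(M^{\pm2})\to H^1(F^*M^{\pm2})$ is bijective for $M^2\notin\Theta_B$. So $K_{X_1}$ has multiplicity 1, and $\deg\bar H=(4p-4)/2$.

(2) A surface in $\P^3$ with finitely many singular points is normal and connected, hence integral. Suppose that $\bar H$ is singular along an irreducible curve. Its general point has type (c), (d) or (e). By Lemma \ref{descent}, it is the image of a complete irreducible curve $T$ of singular points of $\wH$. As $K_{X_1}$ is ample, $T$ meets $\wH^{ss}$. In case (c), $T$ is fixed pointwise by $\imath$. In cases (d) and (e), Proposition \ref{key}(1) gives $\dim\ker d\Phi\geq2$ at all points of $T$. Both conclusions contradict Lemma \ref{ordinary}.

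(3) Let $Q(X)\subset|\omega^2|\cong\P^2$ be the set of classes of the differentials $q$ of Subsection \ref{obstruction}. It is the image of $\P(R^1\pi_*C)$, which is proper over the base in any family of curves. So $W=\{X\mid\dim Q(X)\geq1\}$ is closed in $M_2$. If $\bar H$ is not normal, there is a curve $T$ as in (2). At its general point $q$ vanishes on $D$, and $\Phi$ is finite, so $X\in W$.

Suppose that $\dim W\geq2$. Since $M_2$ is affine, the closure of $W$ in $\overline M_2$ contains a complete curve in the boundary. The two strata of curves with exactly one node are also affine, being finite quotients of $M_{1,2}$ and $M_{1,1}\times M_{1,1}$. Hence there is a stable curve over $k[[t]]$ whose generic fibre is in $W$ and whose special fibre has at least two nodes. On the special fibre, at most one point of $|\omega^2|$ corresponds to a section vanishing at all the nodes. Choose a line in $|\omega^2|$ over $k[[t]]$ whose reduction avoids this point. It meets the set $Q$ of the geometric generic fibre. After a finite extension of $k((t))$, this contradicts Lemma \ref{node}.
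\end{proof}

\section{General curves: proofs of Theorems \ref{nodes} and \ref{higher}}

\begin{proposition}\label{smooth}
For a general curve of genus $g\geq2$, the scheme $\wH$ is smooth.
\end{proposition}

\begin{proof}
By properness, the vanishing of $H^1(C)$ at all points is an open condition on $X$. It holds for the geometric generic fibre of a smoothing of a stable curve with $3g-3$ nodes. Otherwise, after a finite extension and a rescaling, Subsection \ref{obstruction} gives a differential $q$ with non-zero reduction. This reduction vanishes at all the nodes by Lemma \ref{node}, which is impossible.
\end{proof}

\subsection{The nodes of $\bar H$}

\begin{proof}[Proof of Theorem \ref{nodes}]
The surface $\wH$ is smooth, $\bar H$ is normal, and $\wH/\imath\to\bar H$ is birational. Let $Y\subset\wH$ be the complement of the fibres of types (a) and (b). By Tong's result, a fibre of type (f) is a single point, namely the triple with $E$ split. So the fixed locus of $\imath$ on $Y$ is the divisor $Y\cap\Phi^{-1}(|\omega|)$. This divisor is reduced, because $\wV$ is not constant on the fibres of type (c). As $\imath$ has no isolated fixed point on $Y$, the quotient $Y/\imath$ is smooth. By Zariski's main theorem, $\bar H$ is smooth outside the points of types (a) and (b).

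Let $R$ be the fibre over a point $E$ of one of these two types, and let $\mathcal M=\mathcal Hom(L,F^*E/sL)$ on $X\times R$. Then $\pi_*\mathcal M=T_R$, and the definition of $C$ gives an exact sequence
$$0\to N_{R/\wH}\to H^1(\ad E)\tens\O_R\to R^1\pi_*\mathcal M\to0.$$
In case (a), the last sheaf is $R^1\pi_*(\omega^{-1}(\Delta))$, where $\Delta$ is the diagonal. It is the quotient of a trivial bundle by $\omega^{-2}$. In case (b), it is $\O_{\P^1}(2)^{\oplus2}$. So $R^2=-4$ in both cases. The sequence also shows that $\imath$ acts trivially on the normal line at each fixed point of $R$, hence non-trivially on $R$. In case (a) it acts as the hyperelliptic involution. Thus $\wH/\imath$ is smooth along $R/\imath$, which is a smooth rational curve of self-intersection $-2$. So $E$ is an ordinary double point.

Let $n_a,n_b$ be the numbers of points of types (a) and (b), and let $R_a,R_b$ be the sums of their fibres. On $\wH$, let $h$ be the class of $\wh^*\O(1)$. Let $x,e,\theta$ be the pull-backs by $\Phi$ of the classes of $P+X$, of $|\omega|$, and of the theta divisor of $J_X$. Then
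$$h^2=4(p-1),\qquad\theta^2=x\theta=2x^2.$$
On complete curves in $Y$, Lemma \ref{RR} gives $K_{\wH}\equiv e+2x-4h$. Adjunction and the Hurwitz formula give $K_{\wH}\equiv(2p-6)h+e$. Hence $x\equiv(p-1)h$ on these curves. Also $\theta\equiv2ph$ on them, since $V_S(E)=[L\oplus L^{-1}]$ and $\O(D)\cong L^{-2}\tens\omega$.

These classes are $\imath$-invariant. The surface $\bar H$ is $\mathbb Q$-factorial, and curves avoiding its nodes span its numerical classes. So both relations hold numerically on $\wH$, up to rational combinations of the curves $R$. We have $hR=0$ and $xR=2$, while $\theta R$ is 8 in case (a) and 0 in case (b). Therefore
$$x\equiv(p-1)h-\tfrac12(R_a+R_b),\qquad\theta\equiv2ph-2R_a.$$
The equalities $\theta^2=x\theta=2x^2$ become
$$4p^2h^2-16n_a=2p(p-1)h^2-4n_a=2(p-1)^2h^2-2n_a-2n_b.$$
They give $n_a=\frac23(p^3-p)$ and $n_b=\frac23(p-1)(p-2)(p-3)$.
\end{proof}

\subsection{Higher genus}
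We use a theorem of Mochizuki \cite[Chapter II, Theorem 2.8]{Mo}; see also \cite{Wa}. \emph{The stack of $r$-pointed stable curves of genus $g$ equipped with a dormant ${\rm PGL}_2$-oper of prescribed radii is either empty or irreducible of dimension $3g-3+r$.} On a smooth curve, such an oper is a projective connection $y''=uy$ of zero $p$-curvature, with regular singularities and prescribed exponents at the marked points.

\begin{proof}[Proof of Theorem \ref{higher}]
Let $U\subset M_g$ be the open set of curves without automorphisms for which $\wH$ is smooth. It is non-empty by Proposition \ref{smooth}. The schemes $\wH/J_{X_1}[2]$ form a proper family $\mathcal Y\to U$, which is smooth because $H^1(C)=0$. Let $\mathcal Y'$ parametrize the points of $\mathcal Y$ with $D$ reduced, together with an ordering of $D$. It is smooth of pure dimension $5g-5$, and its image in $\mathcal Y$ is dense.

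By \eqref{u}, $u=\frac34\zeta^{-2}+\cdots$ at each point of a reduced divisor $D$. So $y''=uy$ is a dormant oper with fixed radii on a $(2g-2)$-pointed curve. By Proposition \ref{dimension}, the resulting morphism from $\mathcal Y'$ to Mochizuki's stack is injective on geometric points. The dimensions agree, so $\mathcal Y'$ and $\mathcal Y$ are irreducible.

The Stein factorization of $\mathcal Y\to U$ is thus an irreducible finite \'etale cover $U'\to U$. By Subsection \ref{boundary}, the strictly semi-stable locus of $\mathcal Y$ has non-empty connected fibres over $U$. Its image in $U'$ is therefore a closed subset mapping bijectively to $U$, and $U'=U$. So $\wH/J_{X_1}[2]$ is connected. Since $\wH^{ss}$ is connected and stable under $J_{X_1}[2]$, the smooth scheme $\wH$ is connected too. By Corollary \ref{image}, $\bar H$ is integral of dimension $2g-2$.

The map $\wh$ is generically unramified, as $H^0(L^{-2})=0$ for general $L$. Suppose that it is not birational. Then $F^*E\cong L\oplus L^{-1}$ at a general point, so $\Hom(L^{-1},F^*E)\neq0$ for every triple.

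The fibre of $\wV$ through a general point has dimension $g-2\geq1$, so it contains a complete curve not contracted by $\wh$. If $F^*E$ were semi-stable all along this curve, its class $[L\oplus L^{-1}]$ would be constant, contradicting $c_2(F^*E)=p\,c_2(E)>0$. So there is a triple with $L$ general for which $s$ vanishes on a divisor $A$ of degree $d$, with $1\leq d\leq g-1$. Put $\Lambda=L(A)\subset F^*E$. For each effective divisor $A'$ of degree $d$, the subsheaf $\Lambda(-A')$ defines a triple. Hence there is a non-zero map $\Lambda^{-1}(A')\to F^*E$, which must factor through $\Lambda$. It follows that $h^0(\Lambda^2)\geq d+1$. As $X$ is not hyperelliptic, Clifford's theorem gives $\Lambda^2\cong\omega$. Then $L^2\cong\omega(-2A)$ lies in a subset of $J_X$ of dimension $g-1$, although $L$ is general. This contradiction shows that $\wH\to\bar H$ is birational.

Finally, take $M$ with $M^2\in\Theta_B$ and $F^*M^2\not\cong\O_X$. The fibre of $\wh$ over $[M\oplus M^{-1}]$ is mapped by $\wV$ onto the two points $F^*M^{\pm1}$, so it is disconnected. By Zariski's main theorem, $\bar H$ is not normal.
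\end{proof}

\end{document}
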